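\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vac}{\mathcal{V}}
\newcommand{\Harm}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Magnetic confinement of classical and quantum particles in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic field on a domain is classically confining if no charged particle can leave the domain in finite time. Such fields are known when the boundary carries a closed one-form without zeros, as the boundary of a solid torus does, but this condition excludes the three-dimensional ball. It is proved that confinement requires no hypothesis on the domain, and no electric current inside it. On every connected noncompact Riemannian manifold of dimension at least three, and for any given smooth potential, a Baire generic exact solution of the source-free magnetostatic equations makes every classical trajectory of nonzero charge complete. The same field makes the magnetic Schr\"odinger operator essentially self-adjoint. In particular, there is a harmonic function on the unit ball whose gradient confines all charged particles for all time. When currents are allowed, the optimal rate of blow-up is also found. For a nonincreasing function $b$ of the distance to the boundary, a compact manifold with boundary, of any topology, carries a classically confining field bounded by $b$ near the boundary if and only if $b$ is not integrable at $0$.
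\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(M,g)$ be a connected noncompact Riemannian manifold of dimension $n$, without boundary and not necessarily complete, and let $B$ be a closed two-form on $M$. A particle of unit mass and charge $q$, subject to the magnetic field $B$ and an external force $F$, moves according to
\begin{equation}\label{eom}
\nabla_{d/dt}\,\dot x=-q\,\sharp\iota_{\dot x}B+F(t,x,\dot x).
\end{equation}
On a domain in $\R^3$ the first term on the right is the Lorentz force $q\,\dot x\times\vec B$. All fields and forces in this paper are smooth. We call $F$ \emph{admissible} if, for each compact $L\subset M$ and each $R>0$, there is a constant $C$ such that
\begin{equation}\label{adm}
|F(t,x,v)|\leq C(1+|v|)\qquad\text{for } x\in L,\ |t|\leq R .
\end{equation}
Every force $-\nabla V$ is admissible, however singular the potential $V$ may be at the ends of $M$. We say that $B$ is \emph{classically confining} for $F$ if, for every $q\neq0$, every maximal solution of (\ref{eom}) is defined on all of $\R$. When $B=dA$, the corresponding quantum Hamiltonian is
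\begin{equation}\label{ham}
H=D^*D+V,\qquad D=d-iqA,
\end{equation}
where $V$ is a real function. We say that $A$ is \emph{quantum confining} for $V$ if $H$ is essentially self-adjoint on $C_c^\infty(M)$ for every $q\neq0$. In either case the motion is determined for all time without any boundary condition.

Colin de Verdi\`ere and Truc \cite{CT} studied quantum confinement with $V=0$. They proved essential self-adjointness when $|B|\geq(1+\eta)r^{-2}$, where $r$ is the distance to the boundary and $\eta>0$, provided the direction of $B$ extends continuously to the boundary. They gave examples in toroidal and non-toroidal domains, and raised the problem of understanding the classical motion. Martins \cite{M1} proved classical confinement in planar domains for a class of fields which are not integrable along the normal rays, and Nguyen Duc, Raymond and V\~u Ng\d{o}c \cite{NRV} enlarged this class. In higher dimensions the strongest result we know of is again due to Martins \cite{M2}. He considers fields whose blow-up is governed by a closed one-form on the boundary, and shows that particles can escape only through the zeros of this form. If there are no zeros, the field is confining. In that case, however, the boundary fibres over the circle \cite{T}, so for a domain in $\R^3$ it consists of tori. For the ball the theorem locates the possible exits but does not close them. A similar difficulty led Caprino, Cavallaro and Marchioro \cite{CCM} to build their magnetic shield on a torus rather than a sphere. Toroidal barriers are also the basis of a recent construction of Enciso and Peralta-Salas \cite{EP}, which traps slow particles near a point.

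This leaves open the problem of deciding which domains admit a classically confining field. It is natural to suspect a topological obstruction. In a strong field a particle follows the field lines, and a field tangent to a sphere must vanish somewhere. One may ask further whether the field can be generated entirely by sources outside the domain, which is not required in the constructions above. This means that $B=dA$ should be a \emph{vacuum field},
\begin{equation}\label{vac}
\delta dA=0,
\end{equation}
where $\delta$ is the codifferential. On the ball in $\R^3$ such a field is the gradient of a harmonic function, so it has no closed field lines at all.

We show that neither the topology nor equation (\ref{vac}) is an obstruction. For every $(M,g)$ with $n\geq3$, every admissible $F$ and every $V$, a generic solution of (\ref{vac}) is both classically and quantum confining (Theorem \ref{main}). Nothing is assumed about the boundary or the ends of $M$, and the classical statement covers every initial condition. The proof uses barriers which delay a particle without necessarily reflecting it. These survive small perturbations of the field, and can be assembled from many small disjoint plates, so Runge approximation applies to them. The use of Runge's theorem on a labyrinth to force completeness goes back to Jorge and Xavier \cite{JX}. Our plates are closest to the labyrinths used by Globevnik \cite{G} and by Alarc\'on, Globevnik and L\'opez \cite{AGL} to construct complete complex hypersurfaces in the ball.

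Runge approximation gives no control on the size of the field. If currents are permitted, and $M$ is the interior of a compact manifold with boundary, we can say exactly how large the field needs to be. For nonincreasing $b$, there is a classically confining field with $|B|\leq b(r)$ near the boundary if and only if $\int_0^1 b=\infty$, and it can then be chosen so that $|B|\to\infty$ at every boundary point (Theorem \ref{rate}). So a ball needs no faster blow-up than a solid torus.

Section \ref{sec:barrier} defines the barriers and establishes their classical and quantum properties. Vacuum fields are treated in section \ref{sec:vacuum}, and the rate of blow-up in section \ref{sec:rate}. Some remaining questions are collected in section \ref{sec:conc}.

\section{Magnetic barriers}
\label{sec:barrier}

Let $\chi$ be a function and $Y$ a vector field on $M$. Along any solution of (\ref{eom}) with $q\neq0$,
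\begin{equation}\label{noether}
\frac{d}{dt}\Bigl(\chi(x)-\frac1q\,g(Y,\dot x)\Bigr)
=(d\chi-\iota_YB)(\dot x)-\frac1q\Bigl(g(\nabla_{\dot x}Y,\dot x)+g(Y,F)\Bigr).
\end{equation}
If $Y$ is Killing, $\iota_YB=d\chi$ and $F=0$, this is the conservation law behind confinement in axisymmetric fields. We shall have no symmetry, and will instead make the right hand side small by making $Y$ small.

Let $K$ and $L$ be compact sets with $K\subset\inte L$. We call $B$ an \emph{$\varepsilon$-barrier for $(K,L)$} if there are a function $\chi:M\to[0,1]$ and a vector field $Y$, both smooth and supported in $\inte L$, such that
\begin{equation}\label{barrier}
\chi|_K=1,\qquad \sup|d\chi-\iota_YB|<\varepsilon,\qquad \sup\bigl(|Y|+|\nabla Y|\bigr)<\varepsilon .
\end{equation}
This is an open condition on $B$ in the topology of $C^0(L)$.

\begin{proposition}\label{classical}
Let $F$ be admissible, $L$ be compact and $R\geq1$. There is $\varepsilon>0$ with the following property. If $B$ is an $\varepsilon$-barrier for $(K,L)$ and $|q|\geq1/R$, then every maximal solution of (\ref{eom}) with
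\[
x(t_0)\in K,\qquad |\dot x(t_0)|\leq R,\qquad |t_0|\leq R
\]
is defined, and lies in $\inte L$, for all $|t|\leq R$.
\end{proposition}

\begin{proof}
Let $C$ be the constant in (\ref{adm}). The magnetic force does no work, so while $x\in L$ and $|t|\leq R$ we have
\[
\Bigl|\frac d{dt}(1+|\dot x|^2)\Bigr|\leq2C(1+|\dot x|)|\dot x|\leq3C(1+|\dot x|^2).
\]
Hence $|\dot x|\leq v:=(1+R^2)^{1/2}e^{3CR}$ until the solution leaves $L$. Note that $v$ does not depend on $B$ or $q$.

Suppose that the solution, followed forward or backward from $t_0$, first meets $\partial L$ at a time $t_1\in[-R,R]$. Then $\chi$ changes by $1$ between $t_0$ and $t_1$, and integration of (\ref{noether}) gives
\[
1\leq\varepsilon\Bigl[2Rv+2R\bigl(v+Rv^2+RC(1+v)\bigr)\Bigr].
\]
Choose $\varepsilon$ so small that this fails. The solution then stays in $\inte L$ with speed at most $v$. It is therefore confined to a compact subset of $TM$, and extends to $[-R,R]$.
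\end{proof}

The quantum counterpart of (\ref{noether}) is the pair of local balance laws for probability and momentum.

\begin{proposition}\label{quantum}
Let $V$ be a smooth real function and $L$ be compact. There is a constant $C(L,V)$ with the following property. If $dA$ is an $\varepsilon$-barrier for $(K,L)$, $q\neq0$, and $\psi\in L^2(M)$ solves $H\psi=\pm i\psi$ in the sense of distributions, then
\[
\int_K|\psi|^2\leq C(L,V)\bigl(1+|q|^{-1}\bigr)\,\varepsilon\int_M|\psi|^2 .
\]
\end{proposition}

\begin{proof}
Write $z=\pm i$ and $B=dA$. By elliptic regularity $\psi$ is smooth, and $D^aD_a\psi=(V-z)\psi$. Fix a real $\zeta\in C_c^\infty(M)$ equal to $1$ on $L$. Multiplying the equation by $\zeta^2\bar\psi$, integrating by parts and taking real parts, we get
\[
\int\zeta^2|D\psi|^2\leq\int|V|\zeta^2|\psi|^2+2\int|\zeta|\,|d\zeta|\,|\psi|\,|D\psi| .
\]
By Young's inequality,
\begin{equation}\label{cacc}
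\int_L|D\psi|^2\leq\sup\bigl(2|V|\zeta^2+4|d\zeta|^2\bigr)\int_M|\psi|^2 .
\end{equation}
The constant here does not depend on $A$ or $q$.

Define the current and the stress tensor by
\[
J_a=\im(\bar\psi D_a\psi),\qquad
S_{ab}=2\re\bigl(\overline{D_a\psi}\,D_b\psi\bigr)-|D\psi|^2g_{ab}.
\]
The equation for $\psi$ and the identity $(D_aD_b-D_bD_a)\psi=-iqB_{ab}\psi$ give
\begin{align*}
\nabla^aJ_a&=-(\im z)|\psi|^2,\\
\nabla^aS_{ab}&=2\re\bigl((V-\bar z)\bar\psi D_b\psi\bigr)-2qB_{ab}J^a .
\end{align*}
Let $\chi$ and $Y$ be as in (\ref{barrier}). Integrating the first identity against $\chi$ and the second against $Y^b$, we obtain
\begin{align}
(\im z)\int\chi|\psi|^2&=\int\langle d\chi-\iota_YB,J\rangle+\int\langle\iota_YB,J\rangle,\label{prob}\\
2q\int\langle\iota_YB,J\rangle&=-\int S_{ab}\nabla^aY^b-2\re\int(V-\bar z)\bar\psi D_Y\psi .\label{mom}
\end{align}
Every integrand is supported in $L$. Substitute (\ref{mom}) into (\ref{prob}), and use (\ref{barrier}) together with $|J|\leq|\psi||D\psi|$ and $|S|\leq(2+\sqrt n)|D\psi|^2$. This yields
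\[
\int_K|\psi|^2\leq C'\bigl(1+|q|^{-1}\bigr)\,\varepsilon\int_L\bigl(|\psi|^2+|D\psi|^2\bigr),
\]
where $C'$ depends only on $n$ and $\sup_L|V|$. The claim now follows from (\ref{cacc}).
\end{proof}

\section{Confinement by vacuum fields}
\label{sec:vacuum}

Throughout this section $n\geq3$. Let $\Vac$ be the space of smooth real one-forms $A$ on $M$ satisfying (\ref{vac}), with the topology of $C^\infty$ convergence on compact sets. It is a Fr\'echet space. Our aim is to show that barriers can be created within $\Vac$ by perturbations which are arbitrarily small on any given compact set.

\subsection{Harmonic approximation}

Let $\Delta=d\delta+\delta d$, and let $\Harm$ be the space of smooth two-forms $W$ on $M$ with $\Delta W=0$. Since $\delta d\delta W=\delta\Delta W$, we have
\[
\delta W\in\Vac\qquad\text{for all }W\in\Harm .
\]
Call a compact set $E\subset M$ \emph{full} if no component of $M\setminus E$ is relatively compact in $M$. The operator $\Delta$ is elliptic and formally self-adjoint. Its principal symbol is scalar, so it has the unique continuation property \cite{A}. The Lax--Malgrange form of Runge's theorem therefore applies to it.

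\begin{theorem}[Lax \cite{L}, Malgrange \cite{Ma}]\label{runge}
Let $E\subset M$ be compact and full, and let $W_0$ be a smooth two-form with $\Delta W_0=0$ on a neighbourhood of $E$. For every $k\geq0$ and $\tau>0$ there is $W\in\Harm$ with $\|W-W_0\|_{C^k(E)}<\tau$.
\end{theorem}

Here $\|W\|_{C^k(E)}=\sup_E\sum_{i\leq k}|\nabla^iW|$. We also need to prescribe a vacuum field at one point. This is where the hypothesis $n\geq3$ enters. The proof is given in the appendix.

\begin{lemma}\label{span}
For every $p\in M$ and $\omega\in\Lambda^2T_p^*M$ there is $W\in\Harm$ with $(d\delta W)(p)=\omega$.
\end{lemma}

\subsection{Construction of barriers}

The following lemma is the main step. It produces a function which drops from $1$ to $0$ across a collar, and whose differential is small except on a family of disjoint plates. The plates do not disconnect the collar, and each is small enough to be handled by Lemma \ref{span}.

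\begin{lemma}\label{stair}
Let $K\subset M$ be a full compact domain with smooth boundary, let $L$ be compact with $K\subset\inte L$, and let $\varepsilon>0$. Then there exist
\begin{itemize}
\item a full compact set $E$ with $K\subset E\subset\inte L$,
\item a two-form $W_0$, defined and satisfying $\Delta W_0=0$ near $E$, which vanishes near $K$,
\item a smooth vector field $X$ supported in $E$,
\item a smooth function $\chi:M\to[0,1]$ supported in $\inte L$, with $\chi|_K=1$,
\end{itemize}
such that $|d\chi-\iota_X\,d\delta W_0|\leq\varepsilon/2$ on $M$. The second term is understood to be zero off $E$.
\end{lemma}

\begin{proof}
Let $N=\partial K$. Identify a neighbourhood of $N$ in $\inte L$ with $N\times(-1,2)$, with coordinates $(y,r)$, so that $K$ corresponds to $r\leq0$. Let $Q=N\times[0,1]$.

\emph{Local models.} Given $p\in Q$, choose a unit vector $e\in T_pM$ with $dr(e)=0$, so that $\iota_e(e^\flat\wedge dr)=dr$. By Lemma \ref{span} there are $W\in\Harm$ and a vector field $Z$ on $M$ with $\iota_Z\,d\delta W=dr$ at $p$. Near $p$ we then have
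\begin{equation}\label{model}
|dr-\iota_Z\,d\delta W|<\frac{\varepsilon}{12n}.
\end{equation}
By compactness of $Q$ there is $\rho>0$ with the following property. If $U\subset N$ has diameter less than $\rho$, and $I\subset[0,1]$ is an interval of length less than $\rho$, then a single pair $(W,Z)$ satisfies (\ref{model}) throughout $U\times I$. We also take $\rho$ smaller than the diameter of each component of $N$.

\emph{A partition of unity.} Triangulate $N$. For each simplex $\sigma$, let $U_\sigma$ be the open star of its barycentre in the barycentric subdivision. These sets cover $N$, and if the triangulation is fine enough they have diameter less than $\rho$. Distinct simplices of equal dimension have disjoint $U_\sigma$. Choose a smooth partition of unity $\{\theta_\sigma\}$ with $\supp\theta_\sigma\subset U_\sigma$, and for each integer $m$ put
\[
\Theta_m=\sum_{\dim\sigma\equiv m\ (\mathrm{mod}\ n)}\theta_\sigma .
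\]
Since $\dim N=n-1$, the simplices in this sum all have the same dimension, and any $n$ consecutive $\Theta_m$ sum to $1$.

\emph{The function $\chi$.} Fix a smooth $s:\R\to[0,1]$ with $s=0$ on $(-\infty,\frac14]$, $s=1$ on $[\frac34,\infty)$ and $0\leq s'\leq3$. Choose an integer $\ell$ so large that
\begin{equation}\label{ell}
\frac1{n\ell}<\rho,\qquad \frac1\ell\,\sup_Q\sum_{m=0}^{n-1}|d\Theta_m|\leq\frac\varepsilon4 .
\end{equation}
On $Q$ define
\[
\chi(y,r)=1-\frac1\ell\sum_{m=0}^{n\ell-1}\Theta_m(y)\,s(n\ell r-m).
\]
This takes values in $[0,1]$, equals $1$ near $r=0$ and vanishes near $r=1$. Extend it by $1$ on $K$ and by $0$ outside $K\cup Q$. On $Q$,
\begin{equation}\label{dchi}
d\chi=-\frac1\ell\sum_ms(n\ell r-m)\,d\Theta_m-n\sum_m\Theta_m\,s'(n\ell r-m)\,dr .
\end{equation}
Split the first sum into $\ell$ blocks of $n$ consecutive terms. At any given $r$, in every block except at most one, the coefficients $s(n\ell r-m)$ are all $0$ or all $1$. Such a block contributes nothing, since its $\Theta_m$ sum to $1$. By (\ref{ell}), the first term of (\ref{dchi}) therefore has norm at most $\varepsilon/4$.

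\emph{The plates.} For $0\leq m<n\ell$ and $\dim\sigma\equiv m\pmod n$, define a plate $P$ and a function $a_P$ by
\[
P=\supp\theta_\sigma\times I_m,\qquad
I_m=\Bigl[\frac{m+1/4}{n\ell},\frac{m+3/4}{n\ell}\Bigr],\qquad
a_P=-n\,\theta_\sigma(y)\,s'(n\ell r-m).
\]
The plates are compact, pairwise disjoint and disjoint from $K$. Each $a_P$ is smooth and supported in $P$, with $|a_P|\leq3n$, and the second term of (\ref{dchi}) is $\sum_Pa_P\,dr$. For each plate choose a pair $(W_P,Z_P)$ satisfying (\ref{model}) on $P$. Put
\[
E=K\cup\bigcup_PP,\qquad X=\sum_Pa_PZ_P,
\]
and let $W_0$ be $0$ near $K$ and $W_P$ near $P$. Since each point lies in at most one plate,
\[
|d\chi-\iota_X\,d\delta W_0|\leq\frac\varepsilon4+3n\cdot\frac{\varepsilon}{12n}=\frac\varepsilon2 .
\]

\emph{Fullness of $E$.} Let $N'$ be a component of $N$. We first check that $(N'\times(0,1))\setminus E$ is connected. The slabs $N'\times I_m$ are separated by connected bands which contain no plates. A point of a slab which is not in a plate is joined to both adjacent bands by a segment $y=\text{const}$ missing $E$. Every slab contains such a point, because $N'$ is connected and has diameter greater than $\rho$, so cannot be a finite disjoint union of compact sets of diameter less than $\rho$. This proves connectedness.

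Now suppose that $O$ is a relatively compact component of $M\setminus E$. For each $N'$, it either contains $(N'\times(0,1))\setminus E$ or is disjoint from it. Adjoin to $O$ the collars $N'\times(0,1)$ of the first kind. The result is nonempty, relatively compact in $M$, and both open and closed in $M\setminus K$. This contradicts the fullness of $K$.
\end{proof}

\begin{proposition}\label{dense}
Let $K$, $L$ and $\varepsilon$ be as in Lemma \ref{stair}. For every $A_0\in\Vac$, $k\geq0$ and $\tau>0$ there is $A\in\Vac$ such that $\|A-A_0\|_{C^k(K)}<\tau$ and $dA$ is an $\varepsilon$-barrier for $(K,L)$.
\end{proposition}

\begin{proof}
Take $E,W_0,X,\chi$ from Lemma \ref{stair}. First choose $\lambda>0$ so large that $Y=X/\lambda$ satisfies
\[
\sup\bigl(|Y|+|\nabla Y|\bigr)<\varepsilon,\qquad\sup|\iota_Y\,dA_0|<\varepsilon/4 .
\]
Then use Theorem \ref{runge} to choose $W\in\Harm$ so close to $W_0$ in $C^{k+2}(E)$ that
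\[
\lambda\|\delta W\|_{C^k(K)}<\tau,\qquad\sup|\iota_X\,d\delta(W-W_0)|<\varepsilon/4 .
\]
This is possible because $W_0$ vanishes near $K$ and $X$ is supported in $E$. The one-form $A=A_0+\lambda\,\delta W$ lies in $\Vac$, and
\[
d\chi-\iota_Y\,dA=(d\chi-\iota_X\,d\delta W_0)-\iota_X\,d\delta(W-W_0)-\iota_Y\,dA_0
\]
has supremum norm less than $\varepsilon$.
\end{proof}

\subsection{Generic confinement}

\begin{theorem}\label{main}
Let $(M,g)$ be a connected noncompact Riemannian manifold of dimension $n\geq3$. Let $F$ be an admissible force and $V$ a smooth real function on $M$. There is a dense $G_\delta$ subset of $\Vac$ such that, for every $A$ in this subset, $dA$ is classically confining for $F$ and $A$ is quantum confining for $V$.
\end{theorem}

\begin{proof}
Exhaust $M$ by full compact domains $K_j$ with smooth boundary, with $K_j\subset\inte K_{j+1}$. To obtain these, take regular sublevel sets of a proper smooth function $M\to[0,\infty)$, adjoin to each the finitely many relatively compact components of its complement, and pass to a subsequence. Choose $\varepsilon_j>0$ so that Proposition \ref{classical} holds with $L=K_{j+1}$ and $R=j$, and so that $C(K_{j+1},V)\,\varepsilon_j\leq1/j$ in Proposition \ref{quantum}.

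Let $G_j$ be the set of $A\in\Vac$ for which $dA$ is an $\varepsilon_j$-barrier for $(K_j,K_{j+1})$. Each $G_j$ is open. For fixed $i$, the seminorms $C^k(K_j)$ with $j\geq i$ define the topology of $\Vac$, so $\bigcup_{j\geq i}G_j$ is dense by Proposition \ref{dense}. By Baire's theorem,
\[
G=\bigcap_{i\geq1}\bigcup_{j\geq i}G_j
\]
is a dense $G_\delta$ set. Let $A\in G$, so that $A\in G_j$ for infinitely many $j$, and let $q\neq0$.

Any maximal solution of (\ref{eom}) satisfies the hypotheses of Proposition \ref{classical}, with $K=K_j$ and $R=j$, for all sufficiently large such $j$. It is therefore defined on $[-j,j]$ for arbitrarily large $j$, and hence on $\R$.

If $\psi\in L^2(M)$ solves $H\psi=\pm i\psi$, then Proposition \ref{quantum} gives
\[
\int_{K_j}|\psi|^2\leq\frac{1+|q|^{-1}}j\int_M|\psi|^2
\]
for infinitely many $j$, so $\psi=0$. Both deficiency spaces of $H$ vanish, and $H$ is essentially self-adjoint \cite[Section VIII.2]{RS}.
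\end{proof}

\begin{corollary}\label{euclid}
Every connected open set $U\subset\R^3$ carries a vector field $\vec B$ with $\operatorname{div}\vec B=0$ and $\operatorname{curl}\vec B=0$ such that, for every $q\neq0$, every solution of $\ddot x=q\,\dot x\times\vec B(x)$ starting in $U$ remains in $U$ for all time. If $U$ is simply connected, $\vec B$ is the gradient of a harmonic function.
\end{corollary}

Taking $U$ to be a ball gives a confining field in the ball. Taking $U$ to be the exterior of a ball gives a spherical shield which no charged particle can reach.

\begin{remark}
The number $\varepsilon$ in Proposition \ref{classical} depends on $F$ only through the constant $C$ in (\ref{adm}). Taking $C=j$ at the $j$th stage of the proof shows that a generic vacuum field is classically confining, simultaneously, for all forces with $\sup|F|/(1+|v|)<\infty$. In particular, confinement survives the addition of any bounded electric and magnetic fields, even time-dependent ones.
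\end{remark}

\section{The optimal rate of blow-up}
\label{sec:rate}

We now drop equation (\ref{vac}), and suppose that $M$ is the interior of a compact Riemannian manifold $\overline M$ of dimension $n\geq2$ with nonempty smooth boundary $N$. In this section $r$ is the distance to $N$. A collar of $N$ is identified with $N\times[0,r_0]$, on which $g=dr^2+g_r$.

Colin de Verdi\`ere and Truc \cite{CT} use potentials of the type $h(r)\alpha$, where $h$ blows up at $r=0$ and $\alpha$ is a one-form, which they allow to have zeros on $N$. Martins's theorem \cite{M2} points to these zeros as the places where a classical particle may escape. Our modification is to move the zeros back and forth as $r\to0$. A particle which escapes in finite time has a limit point on $N$, and so cannot follow them.

\begin{lemma}\label{forms}
There is a smooth family of one-forms $\alpha_u$ on $N$, $u\in[0,1]$, such that $\alpha_u$ and $d\alpha_u$ have no common zero for any $u$, and $\alpha_0$ and $\alpha_1$ have no common zero.
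\end{lemma}

\begin{proof}
If $\dim N=1$, take a constant family without zeros. Otherwise let $f$ be a Morse function on $N$, with finite critical set $\Sigma$. Choose disjoint coordinate charts centred at the points of $\Sigma$, on which $|df|\geq c|y|$ for some $c>0$. Define $\alpha$ by adding to $df$, in each chart, the form $\tau\zeta(y)\,y^1dy^2$, where $\zeta$ is a cutoff function equal to $1$ near the origin. For small $\tau>0$ the zero set of $\alpha$ is still $\Sigma$, and $d\alpha=\tau\,dy^1\wedge dy^2\neq0$ there.

Let $\phi_u$ be the flow of a vector field which does not vanish on $\Sigma$. After multiplying the vector field by a small constant, we have $\phi_1(\Sigma)\cap\Sigma=\emptyset$. Put $\alpha_u=\phi_u^*\alpha$.
\end{proof}

\begin{theorem}\label{rate}
Let $b:(0,\infty)\to(0,\infty)$ be continuous and nonincreasing.
\begin{itemize}
\item[(a)] Suppose $\int_0^1b=\infty$. Then there is a smooth exact two-form $B$ on $M$, with $|B|\leq b(r)$ near $N$ and $|B|\to\infty$ uniformly as $r\to0$, which is classically confining for every force satisfying (\ref{adm}) with $L$ replaced by $M$.
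\item[(b)] Suppose $\int_0^1b<\infty$, and let $B$ be any two-form with $|B|\leq b(r)$ near $N$. Then, for $F=0$ and every $q$, some unit speed solution of (\ref{eom}) reaches $N$ in finite time.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose a smooth function $\beta$ on $(0,r_0]$ with $b/2\leq\beta\leq b$, and put $h(r)=\int_r^{r_0}\beta$. Both $h$ and $|h'|$ tend to infinity as $r\to0$. Also $|h'|\leq b$ and, by monotonicity of $b$, $h\leq r_0b$.

Pull back the forms of Lemma \ref{forms} to the collar. By compactness there is $c>0$ such that $|\alpha_u|+|d\alpha_u|\geq2c$ on the collar for all $u$. Choose a smooth periodic function $\varphi:\R\to[0,1]$ which equals $0$ on an interval of length $\log2$ and equals $1$ on another. By taking the period long enough, we may assume that $\sup|\varphi'|\cdot\sup|\partial_u\alpha_u|\leq c$. For $r\leq r_0/2$ set
\[
A=h(r)\,\alpha_{u(r)},\qquad u(r)=\varphi(\log h(r)),
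\]
and extend $A$ smoothly to $M$. Near $N$,
\[
B=dA=h'\,dr\wedge\bigl(\alpha_u+\varphi'(\log h)\,\partial_u\alpha_u\bigr)+h\,d\alpha_u,
\]
where $d\alpha_u$ is computed at fixed $u$. The two terms are orthogonal, so
\[
\frac c2\min(h,|h'|)\leq|B|\leq C_0\,b(r)
\]
for some constant $C_0$. Dividing $B$ by $C_0$ is equivalent to rescaling $q$. It therefore suffices to prove that $B$ is classically confining.

Suppose that a maximal solution with $q\neq0$ exists only up to a finite time $T$. Backward time is treated in the same way. The speed is bounded as $t\to T$, by the estimate in the proof of Proposition \ref{classical}. Hence $x(t)$ converges to a point $p\in\overline M$, and $p\in N$ since the solution does not extend. Choose $i\in\{0,1\}$ with $\alpha_i(p)\neq0$. Let $Y$ be a vector field on $N$ with $\alpha_i(Y)=1$ near $p$, extended to the collar independently of $r$. Then $Y$ and $\nabla Y$ are bounded.

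By periodicity of $\varphi$ there are numbers $h_j\to\infty$ such that $u=i$ throughout the shell $\{h_j\leq h\leq2h_j\}$. In the part of this shell near $p$,
\begin{equation}\label{shell}
\iota_YB=-dh+h\,\iota_Y\,d\alpha_i .
\end{equation}
For every large $j$ the solution crosses the shell, from one side to the other, during a time interval $[t_j,t_j']$ in which it stays within the shell. Both $t_j$ and $t_j'$ tend to $T$, so (\ref{shell}) holds along the crossing when $j$ is large. Integrating (\ref{noether}) over $[t_j,t_j']$ with $\chi=-h$, we get
\[
h_j\leq C_1+C_1h_j\,(t_j'-t_j),
\]
with $C_1$ independent of $j$. This is impossible, since $h_j\to\infty$ and $t_j'-t_j\to0$.

(b) Launch a particle from $r=\rho$ with velocity $-\partial_r$. Its speed remains $1$, and the Hessian of $r$ is bounded on the collar, so $|\ddot r|\leq C_2+|q|\,b(r)$ near $N$. As long as $\dot r\leq-1/2$, it follows that
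\[
|\dot r+1|\leq2\int_0^\rho\bigl(C_2+|q|\,b(r)\bigr)\,dr .
\]
For small $\rho$ the right hand side is less than $1/2$. Then $\dot r<-1/2$ throughout, and the particle reaches $N$ within time $2\rho$.
\end{proof}

\begin{remark}
For the unit ball in $\R^3$ one may take $\alpha_u$ to be dual to the rotation field of the sphere about the axis $(\cos\frac{\pi u}2,\sin\frac{\pi u}2,0)$. The choice $b(r)=1/r$ then gives an explicit confining field whose strength near the boundary lies between $c\log(1/r)$ and $1/r$. If the axis were held fixed, a particle fired outward along it would feel no force and would escape.
\end{remark}

\begin{remark}
The hypothesis $n\geq3$ in Theorem \ref{main} cannot be removed. On a surface a vacuum field has constant norm, so by Theorem \ref{rate}(b) no vacuum field on the disc is classically confining for $F=0$.
\end{remark}

\section{Concluding remarks}
\label{sec:conc}

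We have shown that the existence of a confining magnetic field places no restriction on a domain of dimension at least three. This holds for classical and quantum particles alike, in the presence of any given smooth potential, and even if the field has no sources in the domain. For a smooth compact boundary, and with currents allowed, the classical threshold is nonintegrability in the distance to the boundary, whatever the topology.

Three questions remain. First, the vacuum fields of Theorem \ref{main} may grow very rapidly. Can a harmonic gradient field on the ball be classically confining while growing only like a power of $1/r$? Second, our barriers give a finite delay, so we have not shown that each trajectory stays in a compact set for all time. Is there a field on the ball with this stronger property? Third, the self-consistent force in a plasma does not satisfy (\ref{adm}) with a constant known in advance. It would be interesting to know whether a vacuum field can confine solutions of the Vlasov--Poisson system to an arbitrary domain.

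\subsection*{Appendix: proof of Lemma \ref{span}}

The values $(d\delta W)(p)$, $W\in\Harm$, form a linear subspace of $\Lambda^2T_p^*M$, so it suffices to show that they span.

Consider first the Euclidean metric on the closed unit ball $\mathbb B\subset\R^n$, for which $\Delta$ acts on each coefficient as $-\sum\partial_i^2$. Given $i<j$, choose an index $k\notin\{i,j\}$, which is possible since $n\geq3$. The form
\[
W^{ij}=(x_i^2-x_k^2)\,dx_i\wedge dx_j
\]
satisfies $\Delta W^{ij}=0$, $\delta W^{ij}=-2x_i\,dx_j$ and $d\delta W^{ij}=-2\,dx_i\wedge dx_j$.

Now identify $T_pM$ with $\R^n$ isometrically. For small $\rho>0$, let $g_\rho$ be the pullback of $\rho^{-2}g$ under $x\mapsto\exp_p(\rho x)$, and let $\Delta_\rho$ and $\delta_\rho$ be its Hodge Laplacian and codifferential. As $\rho\to0$, $g_\rho$ converges smoothly on $\mathbb B$ to the Euclidean metric. The Euclidean Laplacian is an isomorphism from $C^{2,1/2}$ two-forms whose coefficients vanish on $\partial\mathbb B$ onto $C^{0,1/2}$ two-forms. Hence so is $\Delta_\rho$ for small $\rho$, with uniformly bounded inverse. Put
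\[
W^{ij}_\rho=W^{ij}-\Delta_\rho^{-1}\bigl(\Delta_\rho W^{ij}\bigr).
\]
Then $\Delta_\rho W^{ij}_\rho=0$, so $W^{ij}_\rho$ is smooth in the interior of $\mathbb B$. Since $\Delta_\rho W^{ij}\to0$ in $C^{0,1/2}$, we have $W^{ij}_\rho\to W^{ij}$ in $C^{2,1/2}$. For small $\rho$ the values $(d\delta_\rho W^{ij}_\rho)(0)$ therefore form a basis of $\Lambda^2(\R^n)^*$.

Multiplying a metric by a constant multiplies $\Delta$ and $\delta$ by nonzero constants. We have thus found finitely many solutions of $\Delta W=0$ near $p$, for the metric $g$, whose values $(d\delta W)(p)$ form a basis of $\Lambda^2T_p^*M$. The set $\{p\}$ is full, so by Theorem \ref{runge} these solutions can be approximated in $C^2(\{p\})$ by elements of $\Harm$. Sufficiently close approximations still give a basis. \hfill$\Box$

\end{document}
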